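\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\layout}{\mathcal{L}}
\newcommand{\tree}{\mathcal{T}}

\title{Area-Universal Layouts with L-Shaped Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A rectilinear layout divides a rectangle into rectilinear polygons. It is \emph{area-universal} if every choice of positive areas for the polygons is attained by a layout with the same combinatorial structure. A graph that has a rectangular dual need not have an area-universal one, and the best general construction of area-universal layouts uses polygons with eight sides. We prove that rectangles and L-shapes are enough: every graph with a rectangular dual, and every four-connected plane triangulation, has an area-universal layout whose regions have at most six sides. This is optimal, and the layout can be found in linear time. More generally, a triangulation with $s$ separating triangles needs at most $s$ regions with eight sides. The proof rests on a structural theorem of independent interest: every four-connected triangulation has a Schnyder wood in which each inner vertex is a leaf of one of the three trees.
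\end{abstract}

\section{Introduction}

{\bf Motivation.} A cartogram should give every region a prescribed area, preserve the adjacencies of the underlying map, and use simple shapes. The simplest choice is to draw all regions as rectangles~\cite{Raisz}. Floorplanning poses the same task, with rooms or circuit components in place of countries. In both settings it is best to have an \emph{area-universal} layout, a single combinatorial arrangement that can be adjusted to any list of areas. Eppstein, Mumford, Speckmann, and Verbeek~\cite{EMSV} proved that a rectangular layout is area-universal exactly when it is \emph{one-sided}, meaning that each of its maximal segments is a full side of a rectangle.

Unfortunately, a \emph{proper graph}, one that can be represented by a rectangular layout, may have no one-sided layout. Rinsma~\cite{Rinsma} found a proper graph and a list of areas that no rectangular layout of the graph can realize. Accordingly, the algorithms in~\cite{EMSV} may report failure, and practical methods tolerate errors in areas or adjacencies~\cite{KS}. If errors are not acceptable, then some regions must have more than four sides. How many more are needed?

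For arbitrary plane triangulations, de Berg, Mumford, and Speckmann~\cite{BMS} gave the first constant bound, 40 sides. After several improvements (see~\cite{ABFGKK}), Alam, Biedl, Felsner, Kaufmann, Kobourov, and Ueckerdt~\cite{ABFKKU} obtained area-universal layouts with eight sides, which matches a lower bound of Yeap and Sarrafzadeh~\cite{YS}. That lower bound is caused by separating triangles, and proper graphs have none. For proper graphs, and for four-connected triangulations, it leaves open whether the smallest possible departure from rectangles, the six-sided L-shape, is sufficient.

L-shapes are known to suffice for maximal outerplanar graphs and for triangulations with a \emph{one-legged} Hamiltonian cycle~\cite{ABFKKU}. However, Alam and Kobourov~\cite{AK} showed that a four-connected triangulation need not have such a cycle. They also represented weighted four-connected graphs by six-sided polygons; to the best of our knowledge, those representations are neither rectilinear nor area-universal.

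\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8,thick]
\draw (0,0) rectangle (3,3);
\draw (1.5,0)--(1.5,3) (0,1.2)--(1.5,1.2) (1.5,1.8)--(3,1.8);
\node at (.75,2.1) {$a$}; \node at (2.25,2.4) {$b$};
\node at (2.25,.9) {$c$}; \node at (.75,.6) {$d$};
\begin{scope}[xshift=5cm]
\draw (0,0) rectangle (3,3);
\draw (1,0)--(1,1) (0,1)--(2,1)--(2,2) (1.3,3)--(1.3,2)--(3,2);
\node at (.65,1.8) {$a$}; \node at (2.15,2.5) {$b$};
\node at (2.3,.55) {$c$}; \node at (.5,.5) {$d$};
\end{scope}
\end{tikzpicture}
\caption{Two layouts with the same adjacencies. The left one can realize areas $a,b,c,d$ only if $ac>bd$. The right one is area-universal.}
\label{fig:example}
\end{figure}

\smallskip\noindent
{\bf Results.} We show that every proper graph, and every plane triangulation without separating triangles, has an area-universal layout made of rectangles and L-shapes (Figure~\ref{fig:example}). The layout can be constructed in linear time, and the bound of six sides cannot be lowered. For a triangulation with $s$ separating triangles, we construct an area-universal layout in which at most $s$ regions are eight-sided T-shapes and all others are rectangles or L-shapes. This contains the eight-sided theorem of~\cite{ABFKKU} for triangulations, and the number of T-shapes is optimal in the worst case up to a factor of about two. These results are in Section~\ref{sec:main}.

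The proof has three parts. In Section~\ref{sec:onesided} we extend one-sidedness to layouts with reflex corners and show that it still implies area-universality.

In Section~\ref{sec:construct} we turn a Schnyder wood~\cite{Schnyder}, a decomposition of the inner edges of a triangulation into three trees, into a one-sided layout. The construction is a variant of the one in~\cite{ABFKKU}, which saves a reflex corner at each vertex that is a leaf in one of two designated trees. By letting several regions share a horizontal segment, we also save a reflex corner at the leaves of the third tree.

In Section~\ref{sec:orient} we prove that a triangulation without separating triangles has a Schnyder wood in which every inner vertex is a leaf of some tree. The third tree matters here: asking for a leaf in one of two designated trees amounts to asking for a one-legged Hamiltonian cycle~\cite{ABFKKU}. Our starting point is a spanning tree associated with an orientation without clockwise cycles, of the kind used in the bijections of Poulalhon and Schaeffer~\cite{PS}, Bernardi~\cite{Bernardi}, and Fusy~\cite{Fusy}. The new step is to find edge-disjoint cycles along this tree whose reversal makes every vertex a leaf at once.

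\section{Preliminaries}\label{sec:prelim}

A \emph{layout} is a partition of a rectangle, the \emph{frame}, into finitely many simple rectilinear polygons, the \emph{regions}, no four of which share a point. It is \emph{rectangular} if all regions are rectangles. An \emph{L-shape} is a rectangle with a rectangular notch removed at one corner. A \emph{T-shape} has two disjoint notches, at adjacent corners. A \emph{side} of a region is a maximal straight piece of its boundary. The \emph{dual graph} of a layout is the plane graph that joins two regions when they share a boundary piece of positive length.

The boundaries of the regions form a plane graph whose vertices are T-junctions, bends, and the corners of the frame. Each bend is a reflex corner of one region and a convex corner of another. A \emph{maximal segment} is a maximal straight union of edges that do not lie on the frame. Two layouts are \emph{equivalent} if there is an isomorphism between their boundary graphs that preserves the direction (left, right, up, or down) of every edge. Equivalent layouts have the same dual graph, and corresponding regions have the same type of shape. A layout is \emph{area-universal} if, for all positive weights on its regions, some equivalent layout has these weights as its areas.

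Any areas can be imposed on a rectangular layout if junctions on opposite sides of a segment are allowed to slide past each other. We use this fact in the following form.

\begin{lemma}[\cite{WKC}; \mbox{\cite[Section 4]{EMSV}}]\label{lem:weak}
Let the rectangles of a rectangular layout have positive weights. Then there are new coordinates for the maximal segments and the sides of the frame ($x$-coordinates for vertical ones, $y$-coordinates for horizontal ones) with the following property. If each side of a rectangle receives the coordinate of the segment containing it, then every rectangle has positive width, positive height, and area equal to its weight.
\end{lemma}

A \emph{triangulation} is a simple plane graph with $n\ge4$ vertices in which all faces, including the outer one, are triangles. A triangle is \emph{separating} if there are vertices both inside and outside it. A four-connected triangulation has no separating triangles. An \emph{extended graph} of a plane graph $\graph$ is a simple plane graph, obtained by adding four external vertices to $\graph$, in which these vertices bound the outer face, all inner faces are triangles, and no triangle is separating. The graphs that have an extended graph are called \emph{proper}. They are exactly the dual graphs of rectangular layouts~\cite{KK}.

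A \emph{3-orientation} of a triangulation directs the inner edges so that each inner vertex has three outgoing edges. As there are $3(n-3)$ inner edges, the outer vertices have none. Reversing a directed cycle turns one 3-orientation into another.

\begin{lemma}[\cite{Brehm}; see also \cite{Felsner}]\label{lem:minimal}
Every triangulation has a 3-orientation without clockwise directed cycles, and it can be found in linear time.
\end{lemma}

A \emph{canonical ordering}~\cite{FPP} of a triangulation $\graph$ is an ordering $v_1,\dots,v_n$ of its vertices, with outer vertices $v_1,v_2,v_n$, that satisfies the following for $2\le i<n$. The outer boundary of the subgraph $\graph_i$ induced by $v_1,\dots,v_i$ consists of the edge $v_1v_2$ and a path $C_i$, the \emph{contour}, that runs from $v_1$ on the left to $v_2$ on the right; $C_2$ is the edge $v_1v_2$ itself. The vertex $v_{i+1}$ lies in the outer face of $\graph_i$, and its neighbors in $\graph_i$ form a subpath of $C_i$ with at least two vertices. The ends of this subpath are the \emph{left} and \emph{right parent} of $v_{i+1}$. Its other vertices are \emph{covered} by $v_{i+1}$, which replaces them on the contour.

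\begin{lemma}[\cite{Schnyder,FO}; see \mbox{\cite[Section 2.1]{ABFKKU}}]\label{lem:canonical}
Given a 3-orientation, one can find in linear time a canonical ordering in which the outgoing edges of each inner vertex lead to its two parents and to the vertex that covers it.
\end{lemma}

The edges to left parents, to right parents, and to covering vertices form the three trees of a \emph{Schnyder wood}. Around an inner vertex $v$, the outgoing edges split the incoming edges into three groups, one for each tree. These come from the vertices that $v$ covers, from the \emph{left children} of $v$ (whose right parent is $v$), and from the \emph{right children} of $v$ (whose left parent is $v$). We call $v$ \emph{full} if all three groups are nonempty. Thus $v$ is not full exactly when two of its outgoing edges are consecutive around it, or equivalently when it is a leaf of one of the trees.

\section{One-sidedness beyond rectangles}\label{sec:onesided}

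We call a layout \emph{one-sided} if each maximal segment can be assigned a region, its \emph{owner}, such that
\begin{itemize}\itemsep0pt
\item every maximal segment is a side of its owner, and
\item every reflex corner of a region is an endpoint of a segment owned by that region.
\end{itemize}
For rectangular layouts this is the definition of~\cite{EMSV}. The second condition lets us cut the regions into rectangles so that the only junctions that can slide past others are those created by the cuts.

\begin{theorem}\label{thm:onesided}
A one-sided layout whose regions are rectangles, L-shapes, and T-shapes is area-universal.
\end{theorem}

\begin{proof}
Let $\layout$ be such a layout, with a positive weight on each region. After a small perturbation, we may assume that no two maximal segments are collinear. At each reflex corner of each region $R$, in turn, choose a segment owned by $R$ that ends there. Prolong it into $R$ until it hits the boundary of $R$ or an earlier prolongation. The result is a rectangular layout $\layout^+$. Its maximal segments $\sigma^+$ correspond one-for-one to the maximal segments $\sigma$ of $\layout$. Divide the weight of each region evenly among its rectangles and apply Lemma~\ref{lem:weak} to $\layout^+$. Every vertex of $\layout$ lies on one vertical and one horizontal maximal segment or frame side; move it to the point given by their new coordinates.

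We first show that each edge of $\layout$ keeps its direction and has positive length. Consider a maximal segment $\sigma$, say horizontal and with its owner $R$ below it. As $\sigma$ is a side of $R$, every vertex in its interior is a T-junction with an edge going up. An endpoint of $\sigma$ is either an endpoint of $\sigma^+$ or a reflex corner of $R$, and in the latter case it also has an edge going up. Hence every edge of $\layout$ on $\sigma$ is the union of the bottom sides of one or more consecutive rectangles of $\layout^+$. Its new signed length is the sum of the new widths of these rectangles, which is positive. Edges on the frame are also unions of sides of consecutive rectangles, so the same holds for them.

The counterclockwise boundary of each region $R$ therefore becomes a closed curve $R'$ with the same sequence of directions. For our three shapes, this sequence describes a base side followed by a chain that is monotone along the base, and that first moves away from the base and then back towards it. So $R'$ is a simple counterclockwise polygon of the same type as $R$. Each inner edge is traversed once in each direction, so the winding numbers of the polygons $R'$ sum to one inside the new frame and to zero outside it. The polygons thus tile the new frame. Around each edge and each vertex, the regions that were incident to it still fill a whole neighborhood within the frame. No other incidences can arise, and the tiling is equivalent to $\layout$.

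Finally, the signed area of $R'$ and the total area of the rectangles cut from $R$ are both polynomials in the coordinates of the segments. They agree for all coordinates close to the original ones, so they agree everywhere. Hence the area of $R'$ is the weight of $R$.
\end{proof}

The coordinates for which all edges keep their directions form a convex set. So linear interpolation between two cartograms obtained from the same layout is a morph that preserves every adjacency and adds no corners.

\section{Layouts from orientations}\label{sec:construct}

Fix a 3-orientation of a triangulation $\graph$, and a canonical ordering as in Lemma~\ref{lem:canonical}. We build layouts $\layout_2,\dots,\layout_{n-1}$ of the graphs $\graph_2,\dots,\graph_{n-1}$ in a fixed frame, by cutting each new region out of the earlier ones. We use the same name for a vertex and its region.

The regions along the top side of $\layout_i$ will be the vertices of $C_i$, from left to right. Each contour edge then has a \emph{divider}, the vertical maximal segment that descends from the top side between its two regions. It also has an \emph{older} and a \emph{younger} endpoint in the canonical ordering. We mark each contour edge as \emph{open} or \emph{closed} when it is created, and we maintain owners such that the following hold.
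\begin{enumerate}\itemsep0pt
\item[(i)] $\layout_i$ is one-sided with these owners, its dual graph is $\graph_i$, and its top side is as just described.
\item[(ii)] The divider of each contour edge is owned by the older endpoint.
\item[(iii)] The divider of an open edge is a side of both endpoints. Its lower end is a reflex corner of the older endpoint $p$. The horizontal side of $p$ at this corner, the \emph{ledge}, is a maximal segment owned by $p$.
\end{enumerate}
Open edges are what saves reflex corners. The divider of an open edge may be handed to the younger endpoint, because the reflex corner at its lower end is already an endpoint of the ledge.

The layout $\layout_2$ is the frame split by a vertical segment, with $v_1$ on the left and $v_2$ on the right. Its contour edge is closed. To add $z=v_{i+1}$ to $\layout_i$, where $i+1<n$, choose $\varepsilon>0$ smaller than every positive difference between two $x$-coordinates or two $y$-coordinates of $\layout_i$. There are two cases (Figure~\ref{fig:steps}).

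\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.95,thick]
\fill[black!15] (1,1.3) rectangle (1.7,2);
\draw (0,2)--(3,2) (1,0)--(1,2) (1,1.3)--(1.7,1.3)--(1.7,2);
\node at (.5,.9) {$p$}; \node at (2.1,.9) {$y$}; \node at (1.35,1.65) {$z$};
\node at (1.5,-.45) {(A1)};
\begin{scope}[xshift=4.3cm]
\fill[black!15] (1.2,.7) rectangle (1.9,2);
\draw (0,2)--(3,2) (0,0)--(0,2) (0,.7)--(1.9,.7)--(1.9,2) (1.2,.7)--(1.2,2);
\node at (.6,1.35) {$y$}; \node at (1.55,1.35) {$z$}; \node at (2.4,.5) {$p$};
\node at (1.5,-.45) {(A2)};
\end{scope}
\begin{scope}[xshift=8.6cm]
\fill[black!15] (.8,1.4) rectangle (3.2,2);
\draw (0,2)--(4,2) (.8,0)--(.8,2) (.8,1.4)--(3.2,1.4)--(3.2,2)
      (1.7,0)--(1.7,1.4) (2.6,0)--(2.6,1.4);
\node at (2,1.7) {$z$}; \node at (.4,.7) {$u$}; \node at (1.25,.7) {$c$};
\node at (2.15,.7) {$c'$}; \node at (3.3,.7) {$u'$};
\node at (2,-.45) {(B)};
\end{scope}
\end{tikzpicture}
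\caption{Adding a region $z$ at the top of the frame. In the last picture, the left end of $z$ is treated by rule (B1) and the right end by rule (B3).}
\label{fig:steps}
\end{figure}

\smallskip\noindent
{\bf Case A: $z$ covers no vertex.} The parents of $z$ are the endpoints of a contour edge. Let $p$ be the older one, $y$ the younger one, and $\sigma$ the divider.
\begin{itemize}\itemsep2pt
\item[(A1)] If the edge is closed, let $z$ be the $\varepsilon\times\varepsilon$ square at the top corner of $y$ next to $\sigma$. The segment $\sigma$ remains a side of $p$ and becomes the divider of the closed edge $pz$. The two sides of the new notch in $y$ are maximal segments, and $y$ owns both. They are the divider and the ledge of the open edge $yz$.
\item[(A2)] If the edge is open, let $z$ be the strip of $p$ of width $\varepsilon$ along the whole of $\sigma$. This widens the existing notch in $p$ and lengthens the ledge, which remains a side of $p$. The region $y$ still touches $p$ along the ledge. The segment $\sigma$ passes to $y$ and becomes the divider of the closed edge $yz$. The other vertical side of $z$ is a new maximal segment, owned by $p$. It is the divider of the open edge $pz$.
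\end{itemize}

\noindent
{\bf Case B: $z$ covers at least one vertex.} Let $z$ take from the covered regions everything within distance $\varepsilon$ of the top side. A divider between two covered regions becomes shorter and remains a side of its owner. At each of the two ends of $z$, let $u$ be the parent, $c$ the covered vertex next to it, and $\sigma$ the divider of $uc$.
\begin{itemize}\itemsep2pt
\item[(B1)] If $u$ is older than $c$, then $u$ owns $\sigma$, which becomes the divider of $uz$.
\item[(B2)] If $u$ is younger and $uc$ is open, then $\sigma$ passes to $u$ and becomes the divider of $uz$.
\item[(B3)] If $u$ is younger and $uc$ is closed, extend $z$ by the $\varepsilon\times\varepsilon$ square at the top corner of $u$ next to $\sigma$. The segment $\sigma$ becomes shorter and remains a side of $c$. The vertical side of the new notch in $u$ is a maximal segment, owned by $u$. It is the divider of $uz$.
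\end{itemize}
The bottom side of $z$ is a new maximal segment, owned by $z$. Both new contour edges are closed.

\smallskip
After $\layout_{n-1}$ is complete, we attach $v_n$ as a rectangle along its entire top side, and let $v_n$ own its bottom side.

\begin{theorem}\label{thm:construct}
Given a triangulation $\graph$ with a 3-orientation, one can construct in linear time an area-universal layout with dual graph $\graph$ in which every region is a rectangle, an L-shape, or a T-shape. Only full inner vertices can be T-shapes, and the regions of the inner vertices together form a rectangle.
\end{theorem}

\begin{proof}
We check that each step preserves (i)--(iii). The new region $z$ is a rectangle that touches exactly its neighbors in $\graph_i$. By the choice of $\varepsilon$, and by the remark on the ledge in (A2), no old contact disappears. An old side changes only if it lies on the top of the frame, on the divider of an edge that leaves the contour, or on the ledge in (A2). The rules show that the affected maximal segments, as well as the new ones, are sides of their owners. Each new reflex corner is an endpoint of a new segment owned by its region. The reflex corner that moves in (A2) stays at the end of the ledge. Owners change only in (A2) and (B2), for dividers of open edges, and we noted above that this is harmless. This proves (i). Conditions (ii) and (iii) hold for the two new contour edges by construction and are undisturbed for the others. Attaching $v_n$ gives a one-sided layout with dual graph $\graph$.

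Every region starts as a rectangle. Later it may be trimmed at the top, receive a notch at a top corner, or have a notch widened. A region $y$ receives a notch only in (A1) or (B3). In both rules, a closed edge between $y$ and an older vertex leaves the contour, and $y$ is a parent of the new vertex $z$. An inner vertex $y$ has just two contour edges to older vertices, namely those to its parents. So $y$ receives at most one notch on the left, and only if it has a left child; the same holds on the right. If $y$ covers no vertex, then it was added in Case A and one of its two edges is open, so it receives at most one notch in total. Hence an inner vertex with two notches is full.

The regions $v_1$ and $v_n$ remain rectangles. The region $v_2$ receives its only notch when $v_3$ is added. Every later inner vertex is cut from earlier inner vertices or widens this notch. So the inner vertices fill the notch of $v_2$, which is a rectangle. Area-universality follows from Theorem~\ref{thm:onesided}.

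For the running time, we store only the order of the coordinates. A new horizontal segment lies above all earlier ones. A new vertical segment is inserted immediately beside $\sigma$ in a linked list. Each step takes constant time plus time proportional to the number of covered vertices. At the end we replace coordinates by their ranks.
\end{proof}

\section{Orientations without full vertices}\label{sec:orient}

To obtain L-shapes from Theorem~\ref{thm:construct}, we need a 3-orientation with no full vertex. The application to proper graphs requires a slightly weaker hypothesis than the absence of separating triangles. We call an inner vertex $r$ of a triangulation a \emph{root} if it is adjacent to an outer vertex and lies inside every separating triangle. If there are no separating triangles, then every inner neighbor of an outer vertex is a root.

Throughout this section, $\graph$ is a triangulation with a root $r$, and we start from a 3-orientation without clockwise cycles (Lemma~\ref{lem:minimal}). We first construct a spanning tree of the inner vertices. We then use it to select the cycles to be reversed.

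\subsection{A depth-first search tree}

The assumption on separating triangles is used only in the following standard counting argument.

\begin{lemma}\label{lem:reach}
Every inner vertex can be reached from $r$ by a directed path.
\end{lemma}

\begin{proof}
Let $U$ be the set of inner vertices that cannot be reached. No edge enters $U$ from outside, so exactly $3|U|$ edges are incident to $U$. The graph $\graph-U$ has $n-|U|\ge4$ vertices and $3(n-|U|)-6$ edges, and is therefore a triangulation. If $U$ is nonempty, then some inner face of $\graph-U$ contains a vertex of $U$. The boundary of this face is a separating triangle of $\graph$ that does not have $r$ inside it, a contradiction.
\end{proof}

Draw an auxiliary edge $e_0(r)$ from an outer neighbor of $r$ to $r$, alongside the existing edge, and start a depth-first search by entering $r$ through it. After entering a vertex $v$ through an edge $e_0(v)$, the search \emph{scans} all other edges at $v$, incoming and outgoing, in clockwise order from $e_0(v)$. When it scans an outgoing edge that leads to an undiscovered inner vertex, it follows that edge and continues recursively. By Lemma~\ref{lem:reach}, the edges that it follows form a spanning tree $\tree$ of the inner vertices. Every other inner edge of $\graph$ is a \emph{non-tree edge}, and is scanned once at each of its inner endpoints. Let $e_1(v),e_2(v),e_3(v)$ be the outgoing edges of $v$ in the order in which they are scanned.

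\begin{lemma}\label{lem:nest}
Let $g$ be a non-tree edge between two inner vertices.
\begin{itemize}\itemsep0pt
\item[(a)] The edge $g$ is scanned at its head before it is scanned at its tail.
\item[(b)] If a non-tree edge $h$ is scanned between the two scans of $g$, then $h$ joins two inner vertices, and both of its scans occur between those of $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g$ go from $u$ to $v$. When $g$ is scanned at $u$, the vertex $v$ has already been discovered. If the search has finished with $v$, we are done. Otherwise $v$ is an ancestor of $u$ in $\tree$. The tree path from $v$ to $u$ starts with some edge $e_j(v)$ and forms a directed cycle with $g$. This cycle is counterclockwise, so at $v$ its interior occupies the angle swept clockwise from $g$ to $e_j(v)$. The edge $e_0(v)$ lies outside the cycle, because it is connected to the outer triangle through the proper ancestors of $v$ and the auxiliary edge. So, in clockwise order from $e_0(v)$, the edge $g$ precedes $e_j(v)$. It was therefore scanned at $v$ before the search reached $u$.

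(b) Contract $\tree$ to a single vertex. In clockwise order from $e_0(r)$, the ends of the non-tree edges appear around this vertex in the order in which they are scanned. The edge $g$ becomes a loop. The ends scanned between the two scans of $g$ lie on one side of the loop. All other ends lie on the other side, together with $e_0(r)$ and hence with the outer triangle. The claim follows because $h$ cannot cross the loop.
\end{proof}

The next lemma shows that an incoming edge that precedes $e_i(v)$ can be exchanged for $e_i(v)$, by reversing a cycle that stays within a single branch of $\tree$.

\begin{lemma}\label{lem:branch}
Let $v$ be an inner vertex and $i\in\{1,2,3\}$. Suppose that an edge $g$ from $u$ to $v$ lies strictly between $e_{i-1}(v)$ and $e_i(v)$ in clockwise order. Then $e_i(v)$ is a tree edge, and $u$ belongs to the subtree below it.
\end{lemma}

\begin{proof}
The edge $g$ is a non-tree edge between inner vertices. Between the scan of $g$ at $v$ and the scan of $e_i(v)$ at $v$, the search scans only incoming edges of $v$. By Lemma~\ref{lem:nest}(a), the scan of $g$ at $u$ therefore comes after the scan of $e_i(v)$.

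Suppose that $e_i(v)$ is a non-tree edge. By Lemma~\ref{lem:nest}, it is scanned at its head after $g$ is scanned at $v$, and before it is scanned at its own tail. Its head is then $v$, which is impossible in a simple graph. So $e_i(v)$ is a tree edge. Let $K$ be the vertex set of the subtree below it.

Suppose that $u\notin K$. Then the entire search of $K$ takes place between the two scans of $g$. By Lemma~\ref{lem:nest}, a non-tree edge with its tail in $K$ is scanned at its head after $g$ is scanned at $v$, and before the search of $K$ ends. Its head thus lies in $K\cup\{v\}$. A tree edge with its tail in $K$ has its head in $K$. So the $3|K|$ edges with tails in $K$ all belong to a simple planar graph on $|K|+1$ vertices. Such a graph has fewer than $3|K|$ edges, a contradiction.
\end{proof}

\subsection{Reversing cycles}

Lemma~\ref{lem:branch} lets us repair any one vertex, but the cycle that we reverse may spoil the vertices below it. To keep the repairs independent, we group the four distinguished edges of each vertex into the pairs $\{e_0,e_1\}$ and $\{e_2,e_3\}$. A cycle that comes from above makes $e_0$ outgoing and makes one of $e_1,e_2,e_3$ incoming. One of the two pairs is then entirely outgoing, and we use that pair for the repair.

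\begin{theorem}\label{thm:orient}
Every triangulation with a root has a 3-orientation without full vertices. Given the root, it can be found in linear time.
\end{theorem}

\begin{proof}
We visit the vertices of $\tree$ from the top down. For each vertex $v$ we choose an index $i(v)\in\{1,3\}$ and possibly a directed cycle $Z_v$. Nothing is reversed until all choices have been made. The cycle $Z_v$ will consist of a downward tree path from $v$ and a non-tree edge back to $v$. We say that it \emph{passes through} each of its vertices other than $v$. A cycle that passes through a vertex $x$ enters it by $e_0(x)$ and leaves it by one of $e_1(x),e_2(x),e_3(x)$. When $v$ is visited, all cycles that pass through $v$ have been chosen. Set
\[
i(v)=\begin{cases}
1&\text{if a cycle passing through $v$ leaves it by $e_2(v)$ or $e_3(v)$,}\\
3&\text{otherwise.}
\end{cases}
\]
Write $i=i(v)$, and let $g_v$ be the edge that immediately follows $e_{i-1}(v)$ in clockwise order. If $g_v=e_i(v)$, we choose no cycle. Otherwise $g_v$ is an incoming edge, and we let $Z_v$ consist of $g_v$ and the tree path from $v$ to the tail of $g_v$. By Lemma~\ref{lem:branch}, this path exists and starts with $e_i(v)$.

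We claim that at most one cycle passes through each vertex $x$, and prove this by induction on the depth of $x$. Suppose that $Z_a$ and $Z_v$ both pass through $x$, with $a\ne v$. Both $a$ and $v$ are proper ancestors of $x$; say that $a$ is above $v$. Then $Z_a$ passes through $v$, and by induction it is the only cycle that does so. It leaves $v$ by the tree edge towards $x$. This edge is $e_{i(v)}(v)$, because $Z_v$ also starts towards $x$. But $i(v)=3$ if $Z_a$ leaves by $e_1(v)$, and $i(v)=1$ if it leaves by $e_2(v)$ or $e_3(v)$. This contradiction proves the claim.

A cycle that contains a tree edge passes through its head, and a cycle that contains a non-tree edge passes through its tail. By the claim, the cycles are therefore edge-disjoint. Reversing all of them gives a 3-orientation.

Consider an inner vertex $v$, and again write $i=i(v)$. The only cycles that contain $v$ are $Z_v$, if it exists, and at most one cycle passing through $v$. If $i=1$, then the passing cycle exists and makes $e_0(v)$ outgoing. If $i=3$, then neither cycle contains $e_2(v)$, which remains outgoing. In both cases $e_{i-1}(v)$ is outgoing after the reversal. The next edge $g_v$ is also outgoing. If $Z_v$ exists, then $g_v$ is an incoming edge that has been reversed. If not, then $g_v=e_i(v)$, and the passing cycle does not use this edge. So $v$ has two consecutive outgoing edges. No cycle passes through $r$, so $i(r)=3$ and the auxiliary edge is never one of these two edges.

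The search takes linear time. Each cycle is found by walking up $\tree$ from the tail of $g_v$, and the total length of the cycles is linear because they are edge-disjoint.
\end{proof}

\begin{cor}\label{cor:schnyder}
Every four-connected triangulation has a Schnyder wood in which each inner vertex is a leaf of at least one of the three trees.
\end{cor}

\section{Finding area-universal layouts}\label{sec:main}

We now combine the two constructions. For a proper graph, we contract one outer edge of its extended graph. This can create separating triangles, but they all enclose the same vertex.

\begin{theorem}\label{thm:proper}
Every proper graph $\graph$ is the dual graph of an area-universal layout whose regions are rectangles and L-shapes. Given an extended graph of $\graph$, such a layout can be found in linear time.
\end{theorem}

\begin{proof}
Every triangle of the extended graph has an external vertex outside it. Since no triangle is separating, every triangle is a face. In particular, opposite external vertices are not adjacent: such an edge would form two triangles with the outer cycle, and one of them would contain vertices of $\graph$. Let $ab$ be an outer edge, and let $abr$ be the inner face incident to it. Then $r$ is a vertex of $\graph$, and it is the only common neighbor of $a$ and $b$. Contracting $ab$ to a vertex $x$, and merging the two edges to $r$, therefore gives a triangulation $\mathcal H$. Its inner vertices induce $\graph$.

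We check that $r$ is a root of $\mathcal H$. It is adjacent to the outer vertex $x$. A triangle of $\mathcal H$ that comes from a triangle of the extended graph is a face. Every other triangle has the form $xuu'$ and comes from a four-cycle $auu'b$, where $u$ is not adjacent to $b$ and $u'$ is not adjacent to $a$. Hence $u,u'\ne r$. The four-cycle contains the outer edge $ab$, so it encloses the face $abr$. Thus $r$ lies inside $xuu'$.

By Theorems~\ref{thm:orient} and~\ref{thm:construct}, $\mathcal H$ has an area-universal layout of rectangles and L-shapes in which the vertices of $\graph$ fill a rectangle. Its restriction to this rectangle has dual graph $\graph$. To realize given weights on $\graph$, assign weight one to the three outer vertices, realize all weights in the layout of $\mathcal H$, and restrict the result.
\end{proof}

In a general triangulation, each separating triangle costs at most one additional reflex corner.

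\begin{theorem}\label{thm:triangulation}
Every triangulation $\graph$ with $s$ separating triangles is the dual graph of an area-universal layout in which at most $s$ regions are T-shapes and all others are rectangles or L-shapes. Such a layout can be found in linear time. In particular, rectangles and L-shapes suffice for every four-connected triangulation.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:construct}, it is enough to find a 3-orientation with at most $s$ full vertices. We use induction on $s$. For $s=0$, Theorem~\ref{thm:orient} applies.

Otherwise, split $\graph$ along a separating triangle $\Delta$. This gives an inner triangulation with outer face $\Delta$, and an outer triangulation in which $\Delta$ is an inner face. Together they have at most $s-1$ separating triangles, so they have 3-orientations with at most $s-1$ full vertices in total. The union of these is a 3-orientation of $\graph$, because all edges between the interior of $\Delta$ and its corners point to the corners. Only the corners of $\Delta$ gain incident edges in the union. A corner can become full only if both of its edges on $\Delta$ are outgoing, and this holds for at most one corner.

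The decomposition along all separating triangles can be computed in linear time~\cite{Kant}, and the pieces have linear total size.
\end{proof}

The bound of six sides is optimal in both theorems. A rectilinear polygon has an even number of sides, and Rinsma's proper graph~\cite{Rinsma} has weights that rectangles cannot realize. For triangulations, we use the observation behind the lower bound of~\cite{YS}. The area enclosed by three mutually adjacent regions has at least four convex corners, and at most three of these are points where two of the regions meet. The remaining ones are reflex corners of the three regions. Applied to the outer triangle, this shows that no triangulation can be represented by rectangles alone.

The same observation shows that the number of T-shapes in Theorem~\ref{thm:triangulation} has the right order. Take a four-connected triangulation with $m$ vertices, and insert a vertex of degree three into each of its $2m-5$ inner faces. The result has $s=2m-5$ separating triangles, and in any layout its $m$ original regions have at least $2m-5$ reflex corners. If no region has more than eight sides, then at least $m-5=(s-5)/2$ regions have exactly eight.

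\section{Conclusions and open problems}

We showed that every graph that can be represented by a rectangular layout can also be represented by an area-universal layout, at the cost of at most one reflex corner per region. The same holds for four-connected triangulations. Together with the known lower bounds, this determines the worst-case number of sides for both classes, and it shows that separating triangles are the only reason why a triangulation can need eight sides.

Our layouts are found combinatorially, but fitting them to given areas relies on Lemma~\ref{lem:weak} and hence on numerical methods, as it does for rectangular layouts. Does every proper graph with rational weights have a six-sided cartogram with rational coordinates, and can one be computed exactly in polynomial time? It would also be useful to know the smallest fraction of L-shaped regions that suffices for all proper graphs. Finally, some triangulations with separating triangles have area-universal layouts of rectangles and L-shapes, for instance all those with a root. We do not know how to characterize them.

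\end{document}
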